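\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\cls}{\mathcal{C}_n}
\newcommand{\xs}{x_\star}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
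\newcommand{\eps}{\varepsilon}

\title[Optimal Tails for Intrinsic Volumes]{Optimal Tails and Limit Laws for the Intrinsic Volumes of a Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normalized intrinsic volumes of a convex body form a probability distribution that concentrates near its mean. This paper determines the worst case. In all sufficiently high dimensions, and for every size of deviation, the two-sided tail probability is maximized exactly by a Euclidean ball. In every dimension, the tail is dominated by a normal tail with the optimal variance, up to a shift by one index. Nevertheless, the distribution need not be close to normal: every log-concave law arises as a scaling limit.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Lotz, McCoy, Nourdin, Peccati, and Tropp~\cite{LMNPT} discovered that the intrinsic volumes of a convex body in $\R^n$ carry most of their mass on $O(\sqrt n)$ consecutive indices. Later authors found the sharp comparisons for the variance and for other convex functionals of the sequence. In this paper, we obtain the optimal bound for the tail probability itself. We also describe every shape that the sequence can assume on the scale $\sqrt n$.

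\subsection{The Intrinsic Volume Random Variable}

Throughout, $\K\subset\R^n$ is a convex body, that is, a nonempty compact convex set. The Euclidean unit ball $\B_n$ has volume $\kappa_n=\pi^{n/2}/\Gamma(1+n/2)$. The \emph{intrinsic volumes} $V_j(\K)$ are defined by Steiner's formula
\begin{equation}\label{eq:steiner}
\Vol_n(\K+\lambda\B_n)=\sum_{j=0}^n\lambda^{n-j}\kappa_{n-j}V_j(\K)\quad\text{for $\lambda\ge0$.}
\end{equation}
They satisfy $V_j(r\K)=r^jV_j(\K)$ for $r>0$.

\begin{definition}[Intrinsic Volume Random Variable \cite{LMNPT}]
The random variable $Z_\K$ takes the value $j\in\{0,\dots,n\}$ with probability proportional to $V_j(\K)$. Its mean $\Delta(\K):=\E Z_\K$ is the \emph{central intrinsic volume}.
\end{definition}

The letter $G$ denotes a standard normal variable. We also set
\[
c(x):=\frac{2x(1-x)}{2-x}\quad\text{for $x\in[0,1]$,}\qquad \xs:=2-\sqrt2\approx0.586.
\]
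The function $c$ has a unique maximizer $\xs$, and $c(\xs)=\xs^2$.

\subsection{Optimal Concentration of Intrinsic Volumes}

The main theorem of~\cite{LMNPT} asserts that $\Var[Z_\K]\le4n$ and that
\begin{equation}\label{eq:old}
\Prob{|Z_\K-\E Z_\K|\ge t\sqrt n}\le2\e^{-3t^2/28}\quad\text{for $0\le t\le\sqrt n$.}
\end{equation}
Our first result identifies the bodies that make the left-hand side largest.

\begin{theorem}[Balls Have the Heaviest Tails]\label{thm:ball}
There is a universal constant $n_0$ with the following property. For each $n\ge n_0$, each convex body $\K\subset\R^n$, and each $t>0$, there is a radius $r>0$ such that
\[
\Prob{|Z_\K-\E Z_\K|\ge t}\le\Prob{|Z_{r\B_n}-\E Z_{r\B_n}|\ge t}.
\]
\end{theorem}

The comparison has no error term, and $n_0$ does not depend on $t$. The next two results hold in every dimension. The first is an explicit replacement for~\eqref{eq:old}.

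\begin{theorem}[Normal Domination]\label{thm:gauss}
For each $n\ge1$, each convex body $\K\subset\R^n$, and each $t\ge0$,
\[
\Prob{|Z_\K-\E Z_\K|\ge1+t\,(2-\sqrt2)\sqrt{n+1}}\le\Prob{|G|\ge t}.
\]
This bound is asymptotically exact for each fixed $t>0$:
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\ \sup_{\K\subset\R^n}\Prob{|Z_\K-\E Z_\K|\ge t\sqrt n}=\Prob{(2-\sqrt2)\,|G|\ge t}.
\end{equation}
\end{theorem}

The second is an exact comparison for the mass of the best interval of $L$ indices,
\[
M_L(\K):=\max_{a\in\Z}\Prob{a\le Z_\K<a+L}.
\]

\begin{theorem}[Balls Are the Least Concentrated]\label{thm:window}
For all integers $1\le L\le n$ and each convex body $\K\subset\R^n$, there is a radius $r>0$ such that $M_L(\K)\ge M_L(r\B_n)$.
\end{theorem}

Theorems~\ref{thm:gauss} and~\ref{thm:window} follow from a correlation inequality for log-concave sequences (Sections~\ref{sec:corr} and~\ref{sec:gauss}). Theorem~\ref{thm:ball} requires a variational argument as well (Section~\ref{sec:extremal}). That argument does not produce an explicit $n_0$, and we do not know whether one may take $n_0=1$.

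\subsection{Limit Laws}

It is tempting to read Theorem~\ref{thm:gauss} as a sign that $Z_\K$ is nearly normal. Garino \& Nourdin~\cite{GN} asked whether the central limit theorem is a general phenomenon for intrinsic volumes. For \emph{conic} intrinsic volumes, it is: extending~\cite{GNP}, Kabluchko~\cite{Kab} recently proved asymptotic normality whenever the variance diverges. The Euclidean answer is different.

\begin{theorem}[Classification of Limit Laws]\label{thm:limits}
Fix $x\in(0,1)$ and a probability distribution $P$ on $\R$. The following are equivalent.
\begin{enumerate}
\item There are convex bodies $\K_n\subset\R^n$ with $\Delta(\K_n)/n\to x$ such that $(Z_{\K_n}-\E Z_{\K_n})/\sqrt n$ converges in distribution to $P$.
\item $P$ has mean zero, and it is either a point mass or has a density $\exp(-U(y)-y^2/(2c(x)))$ with $U:\R\to\R\cup\{+\infty\}$ convex.
\end{enumerate}
\end{theorem}

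For instance, a centered half-normal limit can occur while the variance has order $n$.

\begin{corollary}[Failure of the Central Limit Theorem]\label{cor:limits}
Every log-concave distribution on $\R$ with mean zero and variance one is the limit of $(Z_{\K_n}-\E Z_{\K_n})/\Var[Z_{\K_n}]^{1/2}$ for some convex bodies $\K_n\subset\R^n$ with $\Var[Z_{\K_n}]\to\infty$.
\end{corollary}

The proofs appear in Section~\ref{sec:limits}. All the bodies that we construct are symmetric about the origin.

\subsection{Earlier Improvements}

Aravinda, Marsiglietti, and Melbourne~\cite{AMM} showed that $\Var[Z_\K]\le\Delta(\K)$, and they improved the right-hand side of~\eqref{eq:old} to $2\e^{-t^2/2}$. Lotz \& Tropp~\cite[App.~D]{LT} obtained the asymptotically sharp bound $\Var[Z_\K]\le n\,c(\Delta(\K)/n)$. Applied to all dilates of $\K$, their bound controls the second derivative of the cumulant generating function, and it yields $2\e^{-t^2/(2\xs^2)}$ in~\eqref{eq:old}. Thus, the constant $\xs$ in the exponent is already implicit in their work. At $t=1$, that estimate is about $0.47$, whereas the true limit~\eqref{eq:limit} is about $0.088$.

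The closest result to ours is due to Marsiglietti \& Melbourne~\cite{MM1}. They proved that $\E\varphi(Z_\K)\le\E\varphi(Z_{r\B_n})$ for each \emph{convex} function $\varphi$ when the two means agree. They deduced that the ball maximizes the entropy at fixed mean, which corrects a claim about the cube in~\cite{LMNPT}. The indicator of a tail is not convex, so their comparison reaches tail probabilities only through Markov's inequality. We share their starting point, which is log-concavity relative to the ball.

\section{Log-Concavity Relative to the Ball}

This section collects the facts that we need about log-concave sequences and about the ball.

\subsection{Log-Concave Sequences}

A nonnegative sequence $(f_j)_{j\in\Z}$ is \emph{log-concave} if its support is an interval and its \emph{curvature} $\log(f_j^2/(f_{j-1}f_{j+1}))$ is nonnegative at each interior point of the support. For a measure $\nu$ on $\Z$, we write $\nu(f):=\sum_jf_j\nu_j$. To \emph{tilt} a distribution is to multiply its weights by $\e^{\theta j}$ and renormalize. Tilting preserves curvature. It moves the mean continuously and monotonically through the interior of the convex hull of a finite support.

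\begin{fact}[Convex Order; {\cite{Whi}, \cite[Sec.~2.1]{MM1}}]\label{fact:cx}
Let $\nu$ and $f\nu$ be probability distributions on $\{0,1,2,\dots\}$ with the same finite mean, where $f$ is log-concave. Then $(f\nu)(\varphi)\le\nu(\varphi)$ for each convex function $\varphi$.
\end{fact}

Comparison with a geometric distribution shows that each log-concave variable $X$ on $\{0,1,2,\dots\}$ satisfies
\begin{equation}\label{eq:geom}
\E[X(X-1)]\le2(\E X)^2.
\end{equation}

\begin{lemma}[Mass Near the Mean]\label{lem:near}
For each $M$, there is $\delta>0$ such that a log-concave distribution on $\Z$ with variance at most $M$ gives mass at least $\delta$ to each integer within distance $1/2$ of its mean.
\end{lemma}

\begin{proof}
Otherwise, translate a sequence of counterexamples so that the integer is $0$. The second moments are bounded, so a subsequence converges along with its means. The limit is log-concave, has mean in $[-1/2,1/2]$, and has no mass at $0$. This is impossible because its support is an interval.
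\end{proof}

\subsection{The Curvature of the Ball}

Steiner's formula and the duplication formula for $\Gamma$ give
\begin{equation}\label{eq:beta}
\beta_j:=V_j(\B_n)=\binom nj\frac{\kappa_n}{\kappa_{n-j}}=\mathrm{const}_n\cdot\frac{(2\sqrt\pi)^j}{j!\,\Gamma((n-j+1)/2)}.
\end{equation}
A \emph{ball law} is the distribution of $Z_{r\B_n}$; its weights are proportional to $r^j\beta_j$. Each number in $(0,n)$ is the mean of exactly one ball law. Let $u_j$ be the curvature of $\beta$ at $j$.

\begin{fact}[Alexandrov--Fenchel; {\cite[Sec.~7.3]{Sch}}]
For each convex body $\K\subset\R^n$, the sequence $V_j(\K)/\beta_j$ is log-concave.
\end{fact}

Therefore, the distribution of $Z_\K$ belongs to the compact set
\[
\cls:=\{\text{probability distributions $\nu$ on $\{0,\dots,n\}$ such that $\nu/\beta$ is log-concave}\}.
\]
Membership means that the support is an interval on whose interior the curvature is at least $u_j$.

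\begin{lemma}[Curvature of the Ball]\label{lem:curv}
For $1\le j\le n-1$,
\begin{equation}\label{eq:curv}
\frac1{\xs^2(n+1)}\le u_j\le\log\Big(1+\frac1j\Big)+\log\Big(1+\frac1{n-j}\Big).
\end{equation}
If $n\to\infty$ and $j/n\to x\in[0,1]$, then $nu_j\to1/c(x)\in(0,\infty]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:beta},
\[
u_j=\log\Big(1+\frac1j\Big)+A_{n-j}\quad\text{where}\quad A_k:=\log\frac{\Gamma(k/2)\,\Gamma(k/2+1)}{\Gamma((k+1)/2)^2}.
\]
The numbers $A_k$ are positive and decreasing because $(\log\Gamma)''$ is. The functional equation of $\Gamma$ gives $A_k+A_{k+1}=\log(1+1/k)$. Hence $\frac12\log(1+1/k)\le A_k\le\log(1+1/k)$ and $A_k\sim1/(2k)$. The upper bound follows, and so does the limit, because $1/c(x)=1/x+1/(2(1-x))$. Finally, $\log(1+1/k)\ge1/(k+\frac12)$ and the Cauchy--Schwarz inequality yield
\[
u_j\ge\frac1{j+\frac12}+\frac{1/2}{n-j+\frac12}\ge\frac{(1+1/\sqrt2)^2}{n+1}=\frac1{\xs^2(n+1)}.\qedhere
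\]
\end{proof}

\section{A Correlation Inequality}\label{sec:corr}

Our main tool says that log-concave sequences with a common barycenter are positively correlated under an arbitrary reference measure.

\begin{theorem}[Correlation]\label{thm:corr}
Let $\mu$ be a probability distribution on $\Z$. Let $f$ and $g$ be nonzero log-concave sequences whose supports are finite and lie in the support of $\mu$. If the measures $f\mu$ and $g\mu$ have the same barycenter, then
\[
\mu(fg)\ge\mu(f)\,\mu(g).
\]
\end{theorem}

For the Gaussian measure, inequalities of this type are due to Szarek \& Werner~\cite{SW} when one factor is the indicator of an interval or slab, and to Nakamura \& Tsuji~\cite{NT} for convex sets in all dimensions. The use of entropy below was suggested by the Brascamp--Lieb approach of~\cite{Mil,NT}. We know of no reference for general $\mu$.

\subsection{Proof of Theorem~\ref{thm:corr}}

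Rescale so that $P:=f\mu$ and $Q:=g\mu$ are probability distributions. We first construct a probability distribution $S$ such that
\begin{equation}\label{eq:S}
S_j\text{ lies between $P_j$ and $Q_j$ for all $j$,}\qquad S(\varphi)\le\min\{P(\varphi),Q(\varphi)\}\text{ for all convex $\varphi$.}
\end{equation}

The signed measure $P-Q$ annihilates affine functions. A nonzero finitely supported measure with this property changes sign at least twice, so we can find three points where its signs alternate. Up to a positive factor, there is exactly one measure on these three points that has the same signs and annihilates affine functions. Subtract the largest multiple of it that reverses no sign. The support shrinks, and we repeat. In this way, $P-Q$ becomes a finite sum of three-point measures, each of which annihilates affine functions and agrees in sign with $P-Q$ on its support.

Let $E_+$ be the sum of the pieces with sign pattern $(+,-,+)$, and let $-E_-$ be the sum of the others. Then $P-Q=E_+-E_-$, and $E_\pm(\varphi)\ge0$ for convex $\varphi$. The measure $S:=P-E_+=Q-E_-$ satisfies~\eqref{eq:S}.

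The first property in~\eqref{eq:S} shows that $R:=P+Q-S$ is also a probability distribution. Write $H(\nu):=\sum_j\nu_j\log(\nu_j/\mu_j)\ge0$ for the relative entropy. The pair $(S_j,R_j)$ has the same sum as $(P_j,Q_j)$ and lies between its entries. By convexity of $s\mapsto s\log s$,
\[
H(S)\le H(S)+H(R)\le H(P)+H(Q)=P(\log f)+Q(\log g).
\]
Apply the second property in~\eqref{eq:S} to the distance from the support of $f$, and then from the support of $g$. We find that $S$ lives where $fg>0$. Since $\log f$ and $\log g$ extend from their supports to finite concave functions, the same property gives $P(\log f)+Q(\log g)\le S(\log(fg))$. By Jensen's inequality,
\[
\log\mu(fg)\ge S\big(\log(fg\mu/S)\big)=S(\log(fg))-H(S)\ge0.\qed
\]

\subsection{Proof of Theorem~\ref{thm:window}}

Let $\nu$ be the distribution of $Z_\K$, and let $\mu_r$ be the ball law of radius $r$. Theorem~\ref{thm:corr} with $f=\nu/\mu_r$ shows that each log-concave weight $w$ on $\{0,\dots,n\}$ satisfies
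\begin{equation}\label{eq:weight}
\nu(w)\ge\mu_r(w)\quad\text{whenever $w\mu_r$ has barycenter $\Delta(\K)$.}
\end{equation}
A single point has $M_L=1$, so we may assume that $0<\Delta(\K)<n$.

Put $I_a:=\{a,\dots,a+L-1\}$ and $r_a:=(\beta_a/\beta_{a+L})^{1/L}$. The numbers $r_0,\dots,r_{n-L}$ increase because $u_j>0$, and $\mu_r(I_{a+1})\ge\mu_r(I_a)$ exactly when $r\ge r_a$. Thus, $I_a$ is the heaviest interval for $\mu_r$ when $r_{a-1}\le r\le r_a$, with the conventions $r_{-1}=0$ and $r_{n-L+1}=\infty$.

Construct a continuous path of pairs $(r,w)$ as follows. While $r$ increases from $r_{a-1}$ to $r_a$, keep $w=\one_{I_a}$. Then hold $r=r_a$, and move $w$ linearly to $\one_{I_{a+1}}$. Each weight on this path is log-concave, and $\mu_r(w)=M_L(r\B_n)$ throughout. The barycenter of $w\mu_r$ moves continuously, with limits $0$ and $n$ at the two ends, so it equals $\Delta(\K)$ somewhere. At that point, \eqref{eq:weight} gives $M_L(\K)\ge\nu(w)\ge M_L(r\B_n)$.\qed

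\section{Normal Domination}\label{sec:gauss}

Next, we apply the correlation inequality with a discrete Gaussian reference measure.

\subsection{Distributions with Positive Curvature}

\begin{proposition}[Curvature Implies Normal Tails]\label{prop:gauss}
Let $\nu$ be a finitely supported log-concave distribution on $\Z$ with mean $\Delta$ and curvature at least $1/\sigma^2$. For $t\ge0$,
\[
\nu\{|j-\Delta|\ge t+1\}\le\Prob{\sigma|G|\ge t}.
\]
\end{proposition}

\begin{proof}
Suppose first that $2\Delta$ is an integer. Let $\gamma$ be the distribution on $\Z$ with weights proportional to $\e^{-(j-\Delta)^2/(2\sigma^2)}$, and let $\gamma'$ be the distribution of the integer nearest to $\Delta+\sigma G$. The ratio $\gamma'_j/\gamma_j$ is proportional to
\[
\int_{-1/2}^{1/2}\cosh\big((j-\Delta)s/\sigma^2\big)\,\e^{-s^2/(2\sigma^2)}\,\mathrm ds,
\]
which increases with $|j-\Delta|$. So $|j-\Delta|$ is stochastically larger under $\gamma'$ than under $\gamma$. Meanwhile, $\nu/\gamma$ is log-concave, and the restriction of $\gamma$ to a nonempty interval symmetric about $\Delta$ has barycenter $\Delta$. Theorem~\ref{thm:corr} shows that $\nu$ gives each such interval at least as much mass as $\gamma$ does. Therefore,
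\begin{equation}\label{eq:half}
\nu\{|j-\Delta|\ge t+\tfrac12\}\le\gamma'\{|j-\Delta|\ge t+\tfrac12\}\le\Prob{\sigma|G|\ge t}.
\end{equation}

Otherwise, let $\Delta_-<\Delta<\Delta_+$ be the adjacent multiples of $1/2$. Let $\nu_\pm$ be the tilts of $\nu$ with means $\Delta_\pm$; at an endpoint of the support, take the limiting point mass. Both satisfy~\eqref{eq:half}. Set $I:=\{j:|j-\Delta|<t+1\}$. For $q\in(0,1)$, the coefficients of $\sum_j(\one_I(j)-q)\nu_jz^j$ have sign pattern $(-,+,-)$, with some blocks possibly empty. By Descartes' rule of signs, the tilts that give $I$ mass greater than $q$ form an interval of parameters $z>0$. Hence $\nu(I)\ge\min\{\nu_-(I),\nu_+(I)\}$. Since $I$ contains both sets $\{j:|j-\Delta_\pm|<t+\frac12\}$, the result follows.
\end{proof}

With~\eqref{eq:curv}, this proposition shows that each $\nu\in\cls$ with mean $\Delta$ satisfies
\begin{equation}\label{eq:tail}
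\nu\{|j-\Delta|\ge t+1\}\le\Prob{\xs\sqrt{n+1}\,|G|\ge t}\le2\e^{-t^2/(2\xs^2(n+1))}.
\end{equation}
In particular, all moments of $(j-\Delta)/\sqrt n$ are bounded uniformly over $n$ and $\cls$.

\subsection{A Limit Theorem for the Ball}

From now on, we often suppress the index $n$ in sequences, and we allow $n$ to tend to infinity through a subsequence.

\begin{lemma}[Local Behavior]\label{lem:local}
Let $\nu\in\cls$ have mean $\Delta$, where $\Delta/n\to x\in(0,1)$. Assume that $\nu$ is positive and has curvature exactly $u_j$ when $|j-\Delta|\le2n^{2/3}$, as is true for ball laws. Then $(j-\Delta)/\sqrt n$ converges under $\nu$ to $\sqrt{c(x)}\,G$, in distribution and with all moments. Moreover, $\max_j\nu_j=O(n^{-1/2})$, and $\nu_j\ge\exp(-O(n^{1/5}))$ for $|j-\Delta|\le2n^{3/5}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tail}, some index at distance $O(\sqrt n)$ from $\Delta$ has mass at least $\mathrm{const}/\sqrt n$. So does each index between it and a mode $j_0$, and hence $j_0=\Delta+O(\sqrt n)$. The increments of $\log\nu$ change sign at $j_0$, so they are $O(1/n)$ there. Summing the curvature twice and using Lemma~\ref{lem:curv}, we obtain
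\[
\log\frac{\nu_{j_0+y}}{\nu_{j_0}}=-\frac{(1+o(1))\,y^2}{2c(x)\,n}+O\Big(\frac{|y|}n\Big)\quad\text{uniformly for $|y|\le n^{2/3}$.}
\]
Together with~\eqref{eq:tail}, this gives $\sqrt n\,\nu_{j_0}\to(2\pi c(x))^{-1/2}$ and the convergence of $(j-j_0)/\sqrt n$ with all moments. In particular, $\Delta-j_0=o(\sqrt n)$. The claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

The inequality is~\eqref{eq:tail}, and it gives the upper bound in~\eqref{eq:limit}. For the lower bound, apply Lemma~\ref{lem:local} to the ball law with mean $\xs n$.\qed

\section{The Extremal Problem for Tails}\label{sec:extremal}

In this section, we prove Theorem~\ref{thm:ball}. For $\Delta\in(0,n)$ and $t>1/2$, let $\mu$ be the ball law with mean $\Delta$, and define
\[
I:=\{j\in\Z:|j-\Delta|<t\},\qquad m:=\E_\mu[\,j\mid j\in I\,].
\]
Call the pair $(\Delta,t)$ \emph{good} if $\nu(I)\ge\mu(I)$ for each $\nu\in\cls$ with mean $\Delta$. We will see that a pair can fail to be good only when $m$ is far from $\Delta$. This rules out failure when $t$ is large, and also when $\Delta/n$ is close to $\xs$. A translation handles the remaining cases.

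\subsection{The Structure of a Minimizer}

\begin{lemma}[Minimizers]\label{lem:min}
Suppose that $(\Delta,t)$ is not good. Then there is $\nu\in\cls$ with mean $\Delta$ and $\nu(I)<\mu(I)$ that is a tilt of $\mu$, conditioned on an interval $J$ that contains exactly one of the points $0$ and $n$. Let $D'$ be the distance from $\Delta$ to that point, and let $D$ be the distance from $\Delta$ to the other endpoint of $J$. Then
\begin{equation}\label{eq:min}
D\ge t,\qquad\Var[\nu]\ge\frac{DD'}{D+D'},\qquad|m-\Delta|\ge\frac{\Var[\nu]}{D+1}.
\end{equation}
\end{lemma}

\begin{proof}
Among the members of $\cls$ with mean $\Delta$ that minimize the mass of $I$, choose one that maximizes $\sum_j\nu_j^2$. Let $J=\{k,\dots,l\}$ be its support, and put $q:=\nu(I)<1$. Then $\nu$ is not a point mass, so $k<\Delta<l$. Also $q>0$, because an integer nearest to $\Delta$ lies in $I\cap J$.

We begin with the degrees-of-freedom argument of~\cite{FG,MM2}. Suppose that the curvature of $\nu$ exceeds $u_i$ at an interior point $i$ of $J$. The functions on $J$ that are affine on both $\{j\le i\}$ and $\{j\ge i\}$ form a three-dimensional space. It contains $\varphi\ne0$ with $\sum_j\varphi_j\nu_j=\sum_jj\varphi_j\nu_j=0$. For small $\eps>0$, both distributions $(1\pm\eps\varphi)\nu$ belong to $\cls$ and have mean $\Delta$. Their average is $\nu$, so both are minimizers, and one has a larger sum of squares. This is a contradiction. Thus, $\nu$ is a tilt of $\mu$, conditioned on $J$, and $J\ne\{0,\dots,n\}$.

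Next, we vary the endpoints. Set $m_\nu:=\E_\nu[\,j\mid j\in I\,]$, and define
\[
h(j):=\one_I(j)-q-\lambda(j-\Delta)\quad\text{where}\quad\lambda:=\frac{q\,(m_\nu-\Delta)}{\Var[\nu]}.
\]
Add mass $\eps$ to $\nu$ at $j$, renormalize, and tilt to restore the mean. The tilt parameter is $-\eps(j-\Delta)/\Var[\nu]+O(\eps^2)$, so the mass of $I$ changes by $\eps h(j)+O(\eps^2)$.

Assume that $l<n$. We remain in $\cls$ if we remove a little mass at $l$ or add a little at $l+1$. Therefore, $h(l)\le0\le h(l+1)$. Since $l>\Delta$, we have $\one_I(l+1)\le\one_I(l)$, and it follows that $\lambda\le0$. If $l\in I$, then $h(l)\ge1-q>0$, which is false. So $l$ and $l+1$ lie outside $I$, and $h(l+1)\ge0$ becomes
\begin{equation}\label{eq:lambda}
-\lambda\,(l+1-\Delta)\ge q>0.
\end{equation}
In the same way, $k>0$ forces $k\notin I$ and $\lambda\,(\Delta-k+1)\ge q$. The sign of $\lambda$ shows that exactly one of the two cases occurs, and $D\ge t$ in either case.

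Suppose that $l<n$; the other case is its mirror image. Conditioning $\mu$ on $J$ lowers the mean, so the tilt that produces $\nu$ is positive. Since $I\cap\{0,\dots,n\}\subset J$, we get $m\le m_\nu$. Now~\eqref{eq:lambda} gives $\Delta-m\ge\Delta-m_\nu\ge\Var[\nu]/(D+1)$.

Last, consider the shifted binomial distribution on $J$ with mean $\Delta$. Its variance is $DD'/(D+D')$. Its curvature is $\log(1+1/(j-k))+\log(1+1/(l-j))$, which is at least $u_j$ by~\eqref{eq:curv}. Its ratio to $\nu$ is therefore log-concave, and Fact~\ref{fact:cx} gives the variance bound.
\end{proof}

\subsection{Large Deviations}

\begin{proposition}[Small Tails Are Extremal]\label{prop:far}
In every dimension, $(\Delta,t)$ is good if $t\ge2$ and $p:=1-\mu(I)<1/(16n^4)$.
\end{proposition}

\begin{proof}
Suppose not. Since $D\ge2$ and $D+D'\le n$, the bounds~\eqref{eq:min} give $|m-\Delta|\ge D'/(2n)$. On the other hand, $\mu$ has mean $\Delta$, so $|m-\Delta|\le np/(1-p)\le2np$. Hence $0<D'\le4n^2p<1$.

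Let $X$ be the distance from a sample of $\mu$ to the point of $\{0,n\}$ that belongs to $J$. Then $X$ is log-concave with mean $D'<1$, and the sample lies in $I$ when $X\le1$. By~\eqref{eq:geom},
\[
p\le\tfrac12\E[X(X-1)]\le(D')^2\le16n^4p^2.
\]
Since $p>0$, this contradicts the hypothesis.
\end{proof}

\subsection{The Critical Mean}

\begin{proposition}[Extremality Near $\xs$]\label{prop:crit}
If $\Delta/n\to\xs$ and $1/2<t\le n^{3/5}$, then $(\Delta,t)$ is good for all large $n$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:offset}
|m-\Delta|\le\tfrac12+o(1).
\end{equation}
Let $z$ be the midpoint of $I$. Then $2z\in\Z$ and $|z-\Delta|\le1/2$. Put $W:=\{j:|j-z|\le n^{2/3}\}\supset I$. By~\eqref{eq:beta}, we have $\log\mu_j=\phi(j)$, where $\phi(\xi)$ is an affine function minus $\log\Gamma(\xi+1)+\log\Gamma((n-\xi+1)/2)$. Uniformly for $|\xi-z|\le n^{2/3}$,
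\[
\phi'''(\xi)=\frac{1+o(1)}{\xi^2}-\frac{1+o(1)}{2(n-\xi)^2}=o(n^{-2}),
\]
because $\xs^2=2(1-\xs)^2$. Write $Y:=j-z$ with $j\sim\mu$. For $S=I$ or $S=W$, pair each index with its reflection in $z$ to obtain
\begin{align*}
\E[Y\mid S]&=\E\Big[Y\tanh\frac{\phi(z+Y)-\phi(z-Y)}2\,\Big|\,S\Big]\\
&=\E[Y\tanh(\phi'(z)Y)\mid S]+o(n^{-2})\,\E[Y^4\mid S].
\end{align*}
The last term is $o(1)$ because $\E[Y^4\mid I]\le\E[Y^4\mid W]=O(n^2)$. The function $y\tanh(\phi'(z)y)$ is even, has constant sign, and grows in magnitude with $|y|$. So its expectation given $I$ lies between $0$ and its expectation given $W$. By~\eqref{eq:tail}, $\E[Y\mid W]=\Delta-z+o(1)$. Thus, $m-z$ lies between $0$ and $\Delta-z$, up to $o(1)$. This proves~\eqref{eq:offset}.

Now suppose that $(\Delta,t)$ fails to be good along a subsequence, and take $\nu$ from Lemma~\ref{lem:min}. After passing to a further subsequence, we are in one of three cases.
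\begin{enumerate}
\item $D$ is bounded. Then $t$ is bounded, so $\mu(I)\to0$ by Lemma~\ref{lem:local}. Applying~\eqref{eq:geom} to the distance from the truncated endpoint, we see that $\Var[\nu]$ is bounded. Lemma~\ref{lem:near} now contradicts $\nu(I)<\mu(I)$.
\item $D\to\infty$ and $D=o(n)$. Since $D'$ has order $n$, \eqref{eq:min} gives $|m-\Delta|\ge1-o(1)$.
\item $D/n$ is bounded away from zero. Lemma~\ref{lem:local} applies to $\nu$, so $\Var[\nu]=(\xs^2+o(1))n$. Also $D\le\max\{\Delta,n-\Delta\}=(\xs+o(1))n$. Then~\eqref{eq:min} gives $|m-\Delta|\ge\xs-o(1)$.
\end{enumerate}
The last two cases contradict~\eqref{eq:offset} because $\xs>1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}

Suppose that the theorem fails. Then, along a sequence $n\to\infty$, there are $t>0$ and $\nu\in\cls$ whose tail probability at distance $t$ from the mean $\Delta$ exceeds that of every ball law. A ball law with mean $1/2$ has tail probability one when $t\le1/2$, so $t>1/2$. Clearly $0<\Delta<n$, and $(\Delta,t)$ is not good. Proposition~\ref{prop:far} and~\eqref{eq:tail} imply that $t\le n^{3/5}$ for large $n$. Pass to a subsequence where $\Delta/n\to x\in[0,1]$. Proposition~\ref{prop:crit} shows that $x\ne\xs$.

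Choose an integer $s$ with $\Delta+s=\xs n+O(1)$, and let $\mu^*$ be the ball law with mean $\Delta+s$. By assumption,
\begin{equation}\label{eq:beat}
\nu(I)<\mu^*(I+s).
\end{equation}
We will modify $\nu$ slightly so that its translate by $s$ belongs to $\cls$.

Put $W:=\{j:|j-\Delta|\le n^{2/3}\}\supset I$. By~\eqref{eq:tail}, the mass $\eta$ of $\nu$ outside $W$ is at most $\exp(-\mathrm{const}\cdot n^{1/3})$. Call an index $j$ \emph{heavy} if $\nu_j\ge\exp(-n^{1/4})$. For large $n$, the heavy indices form an interval inside $W$. Lemma~\ref{lem:local} and~\eqref{eq:beat} give $1-\nu(I)\ge\exp(-O(n^{1/5}))$, so some heavy index lies outside $I$.

There are at least three heavy indices for large $n$. If not, along a subsequence, $\nu$ has bounded variance and each heavy index is within distance $2$ of $\Delta$. Then $t\le2$, so $\mu^*(I+s)\to0$. This contradicts~\eqref{eq:beat} and Lemma~\ref{lem:near}.

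Delete the mass of $\nu$ outside $W$. We can restore the total mass and the mean, without changing the mass of $I$, through signed corrections of size $O(n\eta)$ at heavy indices. If two heavy indices lie outside $I$, solve the two linear equations there. Otherwise, put mass $\eta$ on the one that lies outside $I$, and repair the mean by a transfer between two that lie inside. Call the result $\tilde\nu$.

On $W$, the weights have changed by factors $1+O(n\eta\exp(n^{1/4}))=1+o(1/n)$. So the support of $\tilde\nu$ is an interval, and its curvature is at least $u_j-o(1/n)$. Lemma~\ref{lem:curv} shows that, uniformly over the relevant $j\in W$,
\[
nu_j\to\frac1{c(x)}>\frac1{c(\xs)}\qquad\text{and}\qquad nu_{j+s}\to\frac1{c(\xs)}.
\]
Also $W+s\subset\{0,\dots,n\}$. Therefore, the translate of $\tilde\nu$ by $s$ belongs to $\cls$ for large $n$. It has mean $\Delta+s$, and it gives mass $\nu(I)$ to $I+s$. By~\eqref{eq:beat}, the pair $(\Delta+s,t)$ is not good. This contradicts Proposition~\ref{prop:crit}.\qed

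\section{Limit Laws of Intrinsic Volumes}\label{sec:limits}

So far, the only geometric input has been the Alexandrov--Fenchel inequality. We now show that no further constraint survives on the scale $\sqrt n$.

\subsection{Stretched Bodies}

We stretch a rotationally symmetric body along $d$ of its coordinates. The limiting intrinsic volumes are those of the ball, multiplied by a factor that we can control.

For $k\ge1$, let $T_k$ be the ratio of independent standard gamma variables with shapes $k$ and $d+1$. Set $T_0:=0$, and write $\chi_+:=\max\{\chi,0\}$.

\begin{lemma}[Stretching]\label{lem:stretch}
Let $1\le d<n$ and $r>0$. Let $\chi:[0,\infty)\to\R$ be concave, with $\chi(0)>0$ and $\chi'(0+)\le\chi(0)$. The distribution on $\{d,\dots,n\}$ with weights proportional to
\[
r^j\beta_j\,\E\big[\chi_+(T_{j-d})^d\big]
\]
is a limit of distributions of $Z_\K$ for origin-symmetric convex bodies $\K\subset\R^n$.
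\end{lemma}

\begin{proof}
By dilation, we may take $r=1$. On $[0,1)$, define $\varrho(s):=(1-s)\,\chi(s/(1-s))$. This function is concave because the perspective of a concave function is concave. It is nonincreasing because $\varrho'(0+)=\chi'(0+)-\chi(0)\le0$. So the closure $\C$ of
\[
\{(v,w)\in\R^d\times\R^{n-d}:\|w\|<1,\ \|v\|\le\varrho(\|w\|)\}
\]
is a convex body. For $v$ in the projection of $\C$ onto $\R^d$, the section of $\C$ over $v$ is a centered ball, whose radius we call $h(v)$.

Let $\C_R:=\{(Rv,w):(v,w)\in\C\}$. Undo the stretching and use the continuity of volume to see that, as $R\to\infty$,
\[
R^{-d}\Vol_n(\C_R+\lambda\B_n)\to\Vol_n\big(\C+\lambda(\{0\}\times\B_{n-d})\big)=\kappa_{n-d}\int(h(v)+\lambda)^{n-d}\,\mathrm dv.
\]
Both sides are polynomials in $\lambda$ of degree at most $n$, so the coefficients converge. By~\eqref{eq:steiner}, $R^{-d}V_j(\C_R)\to0$ for $j<d$, while
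\[
R^{-d}V_j(\C_R)\to\frac{\kappa_{n-d}}{\kappa_{n-j}}\binom{n-d}k\int h(v)^k\,\mathrm dv\quad\text{for $j=d+k\ge d$.}
\]
For $k\ge1$, integration over level sets gives
\[
\int h(v)^k\,\mathrm dv=\kappa_d\int_0^1ks^{k-1}(1-s)^d\,\chi_+\Big(\frac s{1-s}\Big)^d\,\mathrm ds=\kappa_d\binom jd^{-1}\E\big[\chi_+(T_k)^d\big].
\]
Indeed, $s/(1-s)$ is distributed as $T_k$ when $s$ has the beta distribution with parameters $k$ and $d+1$. The outer identity also holds for $k=0$. To finish, use $\binom{n-d}k/\binom jd=\binom nj/\binom nd$ and~\eqref{eq:beta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

Abbreviate $c:=c(x)$.

\emph{(1) implies (2).} By~\eqref{eq:tail}, the limit $P$ has mean zero. Fix $c'>c$, and fix a large $M$ such that $\pm M$ are not atoms of $P$. Write $y=(j-\Delta(\K_n))/\sqrt n$. By Lemma~\ref{lem:curv}, the weights $\Prob{Z_{\K_n}=j}\e^{y^2/(2c')}$, restricted to $|y|\le M$, are log-concave in $j$ for large $n$. They converge weakly to the measure $\pi(\mathrm dy):=\one_{[-M,M]}(y)\,\e^{y^2/(2c')}P(\mathrm dy)$.

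Moving sums of a log-concave sequence are log-concave~\cite{Hog}. Passing to the limit, we find that the convolution of $\pi$ with the uniform distribution on $[0,\delta]$ has a log-concave density for each $\delta>0$. By Borell's theorems~\cite{Bor}, a weak limit of log-concave distributions on $\R$ is a point mass or has a log-concave density. Let $\delta\to0$ to see that $\pi$ has one of these two forms. Then let $M\to\infty$ and $c'\downarrow c$ to reach (2).

\emph{(2) implies (1).} First, let $U$ be convex, Lipschitz, and bounded below. Let $P_U$ be the distribution with density proportional to $\exp(-U(y)-y^2/(2c))$. Choose $r$ so that $\Delta(r\B_n)=xn$, and set
\[
k_0:=\lfloor n^{3/4}\rfloor,\qquad d:=\lfloor xn\rfloor-k_0,\qquad\chi(\tau):=1-\frac1d\,U\Big(\frac{d\tau-k_0}{\sqrt n}\Big).
\]
The function $\chi$ is concave, with $\chi(0)\to1$ and $\chi'(0+)\to0$. So Lemma~\ref{lem:stretch} applies for large $n$. The factors $\E[\chi_+(T_{j-d})^d]$ are bounded by $\exp(-\inf U)$.

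Let $j=xn+y\sqrt n$ with $y$ bounded. Then $k:=j-d=k_0+y\sqrt n+O(1)$. The variable $dT_k$ has mean $k$ and variance $k(k+d)/(d-1)=O(n^{3/4})$. Thus, $(dT_k-k_0)/\sqrt n-y\to0$ in probability, and
\[
\E\big[\chi_+(T_{j-d})^d\big]=\e^{-U(y)}+o(1)\quad\text{uniformly for bounded $y$.}
\]
Choose $\K_n$ so that the distribution of $Z_{\K_n}$ is within $n^{-2}$, in total variation, of the one in Lemma~\ref{lem:stretch}. Lemma~\ref{lem:local}, applied to the ball, shows that $(Z_{\K_n}-xn)/\sqrt n$ converges to $P_U$, along with its mean. Therefore, the centered translate of $P_U$ satisfies (1).

A diagonal argument shows that the distributions satisfying (1) form a weakly closed set. For a general convex $U$ as in (2), define
\[
U_N(y):=\max\big\{-N,\ \inf\nolimits_z\,(U(z)+N|y-z|)\big\}.
\]
For large $N$, these functions are convex, Lipschitz, and bounded below, and they dominate a fixed affine minorant of $U$. They converge to $U$ almost everywhere. By dominated convergence, $P_{U_N}\to P$ and the means tend to zero. So $P$ satisfies (1). The point mass is a limit of centered normal distributions with small variance, so it satisfies (1) as well.\qed

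\subsection{Proof of Corollary~\ref{cor:limits}}

Let $f$ be the density of the target distribution. For $\eps>0$, let $Y_\eps$ have density proportional to $f(y)\e^{-\eps y^2}$. For small $a>0$, the distribution of $a(Y_\eps-\E Y_\eps)$ satisfies condition (2) of Theorem~\ref{thm:limits} with $x=1/2$. We obtain bodies for which $(Z_{\K_n}-\E Z_{\K_n})/\sqrt n$ converges to this variable, and the variances converge by~\eqref{eq:tail}. Hence $\Var[Z_{\K_n}]\to\infty$, and the standardization of $Z_{\K_n}$ converges to the standardization of $Y_\eps$. The latter tends to the target distribution as $\eps\to0$. A diagonal argument completes the proof.\qed

\end{document}
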